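\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,amscd}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bL}{\mathbb{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\muloc}{\mu\mathit{loc}}
\newcommand{\loc}{\mathit{loc}}
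\newcommand{\Loc}{\mathit{Loc}}
\newcommand{\Mut}{\mathit{Mut}}
\newcommand{\sh}{\mathit{sh}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Cone}{Cone}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Perf}{Perf}

\title{Skeletal mutation by cutting a circle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Shende, Treumann and Williams showed that mutating a configuration of curves on a surface preserves the category of microlocal sheaves on the associated Lagrangian skeleton, and acts on local systems by a cluster transformation. We deduce both statements from one exact triangle, which compares the sections of a sheaf on a circle with its sections on the circle cut open. The proof uses no contact transformations, works in every rank over any commutative ring, and determines the signs.
\end{abstract}

\maketitle

\section{Introduction}

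Attaching Lagrangian disks to a surface $\cL$ along co-oriented curves produces the skeleton $\bL$ of a Weinstein $4$-manifold. Shende, Treumann and Williams \cite{STW} described a surgery $\bL\rightsquigarrow\bL'$ at any disk whose attaching curve $C$ is embedded. Their main theorem connects this surgery with cluster algebra: there is an equivalence of microlocal sheaf categories for which the comparison of local systems
\[
\loc(\cL)\subset\muloc(\bL)\cong\muloc(\bL')\supset\loc(\cL)
\]
is a cluster $\mathcal X$-transformation.

Their proof re-embeds a neighborhood of the disk in $T^*\R^2$, where surgery becomes an isotopy of a singular Legendrian. The isotopy is quantized using \cite{GKS}, its effect at the boundary is controlled by the contact transformation theory of \cite[Chap.~7]{KS}, and the two conical models are compared by gluing reflection functors. A separate argument, modeled on \cite{BK}, finds the cluster formula from a classification of simple objects over an algebraically closed field and a calculation with objects of infinite rank.

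The proof given here stays on the surface. Slice an annulus around $C$ into circles. A section of a sheaf $B$ on a circle $S$ is a section on the circle cut open at a point $\theta$, whose two end values agree. Letting $\theta$ vary turns this remark into an exact triangle
\[
TB\xrightarrow{\ e_0-e_1\ }B\longrightarrow H_S,
\]
where $e_0,e_1$ are the end values and $H_S$ is a constant sheaf. The functor $T$ describes the twisting of the curves that cross $C$. The disk before surgery amounts to a map out of the complex $H$, and the disk after surgery to a map into $H$. Taking cones exchanges the two, and this is the equivalence. On a local system with monodromy $m$, the map $e_0-e_1$ is $1-m$, and this is the cluster transformation.

\subsection{Main results}

A \emph{curve configuration} $\cC=\{C_i\}$ on an oriented surface $\cL$ is a finite set of properly immersed, co-oriented curves with transverse double points. Curves may end on $\partial\cL$. We orient each curve so that its co-orientation points to the left. The skeleton $\bL$ has a disk attached along each closed curve and a half-disk along each arc.

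The category $\muloc(\bL,\lambda)$, recalled in Definition \ref{def:muloc}, depends on a unit $\lambda_i$ of the coefficient ring for each closed curve. In \cite{STW} these units are signs, and are suppressed from the notation. We write $\cC'$ and $\bL'$ for the mutations at $C_k$, recalled in Section \ref{sec:geometry}, and regard $\cC'$ as lying on the same surface $\cL$.

\begin{theorem}\label{thm:main}
Let $C=C_k$ be a simple closed curve in $\cC$, and let $n_i$ be the number of positive crossings of $C_i$ with $C$. Put
\begin{equation}\label{eq:signs}
\lambda'_k=\lambda_k^{-1},\qquad \lambda_i'=(-\lambda_k)^{n_i}\lambda_i\quad(i\ne k).
\end{equation}
\begin{enumerate}
\item There is an equivalence $\Mut_k:\muloc(\bL,\lambda)\to\muloc(\bL',\lambda')$ which changes nothing outside an annulus around $C$.
\item Let $\cE\in\loc(\cL)$ have monodromy $\cE_C$ around $C$. Then $\cE'=\Mut_k\cE$ is a local system if and only if $1-\lambda_k^{-1}\cE_C$ is invertible. In that case $\cE'$ is identified with $\cE$ away from $C$, and its transport along a path $\gamma$ crossing $C$ once, in the direction of the co-orientation of $C$, is
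\[
\cE'_\gamma=\cE_{\gamma_>}\,(1-\lambda_k^{-1}\cE_C)\,\cE_{\gamma_<}.
\]
Here $\gamma_<$ and $\gamma_>$ are the parts of $\gamma$ before and after the crossing.
\end{enumerate}
\end{theorem}

In rank one, write $z^v$ for the holonomy along $v\in H_1(\cL;\Z)$. Part (2) then says that $\Mut_k$ carries one local system to another exactly when their holonomies are related by the signed cluster $\mathcal X$-transformation
\begin{equation}\label{eq:cluster}
z^v\longmapsto z^v\,\bigl(1-\lambda_k^{-1}z^{[C]}\bigr)^{\langle [C],v\rangle}.
\end{equation}

\begin{corollary}\label{cor:cluster}
Suppose the classes of the closed curves form a seed $(H_1(\cL;\Z),\{[C_i]\})$. The rank one moduli space $\cM_1(\bL,\lambda)$ has a partial cluster $\mathcal X$-structure with this initial seed and transition maps \eqref{eq:cluster}. It has a chart for every sequence of mutations at simple closed curves.
\end{corollary}

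These statements are Theorems 1.6, 1.9 and 1.11 of \cite{STW}, together with the locality and higher rank assertions of Theorems 4.6 and 4.16 there. That paper also identifies the two ambient Weinstein manifolds, and shows that geodesic configurations on a torus can be mutated indefinitely. Neither result enters the mutation theorem, and we do not revisit them.

\begin{remark}
The choice $\lambda_i=-1$ for all $i$ is preserved by \eqref{eq:signs} and gives the usual positive formulas. In \cite[Def.~5.6]{STW} arbitrary signs are carried through mutation unchanged; Example \ref{ex:sign} shows that in general they must change. Also, \cite[Thm.~4.16]{STW} uses the opposite orientation of $C$. Since $1-m=-m(1-m^{-1})$, this alters the formula by a sign and a Dehn twist, the two ambiguities which are absorbed there.
\end{remark}

\subsection{Related work}

The closest earlier argument is Nadler's \cite{N}. The formal step in Section \ref{sec:functor}, which passes a map through an adjunction and takes its cone, is his mutation equivalence for a spherical functor \cite[Sec.~2.3.1]{N}. So is the principle that wall-crossing is read from the canonical map between the identity and the twist. The step is a reflection in the sense of \cite{BGP}; see \cite{DKSS} for the general theory of such symmetries. Nadler applies it to a torus with a single thimble, using a mirror theorem for the superpotential $z_1\cdots z_n$. No other disks cross the vanishing cycle in that setting. What we add is an explicit form of the twist which accounts for those disks (Lemmas \ref{lem:K} and \ref{lem:triangle}), and so yields the theorem for an arbitrary configuration.

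The sheaf $KB$ below is, up to rotation, the circle case of the formula for quantized geodesic flow \cite[Ex.~3.10]{GKS}; for spheres see \cite{A}. Our triangle is a one-dimensional counterpart of Seidel's triangle for a Dehn twist \cite{Sei}. Wall-crossing has also been computed by Floer theory \cite{PT} and by Legendrian weaves \cite{CW}, and invariance can be approached through the comparison with Fukaya categories \cite{GPS}. We use none of these results. Our inputs are the local description of sheaves near a curve or crossing, proper base change, and Poincar\'e duality on a circle.

\subsection*{Conventions}

We fix a commutative ring $\Bbbk$ and write $\Perf$ for its perfect complexes. Categories are pretriangulated dg categories, functors are derived, and limits are homotopy limits. An exact triangle means a homotopy fiber sequence, so it is equivalent data to any one of its three arrows. A sheaf is a constructible complex with perfect stalks, and $\loc$ denotes the locally constant ones.

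\section{Mutation in coordinates}\label{sec:geometry}

Let $S=\R/\Z$. Choose a neighborhood $N=S\times\R$ of $C$, with oriented coordinates $(\theta,t)$, in which $C=S\times\{2\}$ is co-oriented by $dt$ and the other curves appear as vertical \emph{strands} $\{\theta_j\}\times\R$. Call the $j$th strand, and the marked point $\theta_j\in S$, \emph{positive} if the co-orientation is $d\theta$ and \emph{negative} if it is $-d\theta$. Then $C$ runs in the direction of increasing $\theta$, positive strands run downward, and $C_i$ contains $n_i$ positive strands.

Fix a smooth function $\tau(t)$ which is $0$ for $t\le0$, is $1$ for $t\ge1$, and has positive derivative in between. Put
\[
a=\theta,\qquad b=\theta+\tau(t).
\]

\begin{definition}[{\cite[Def.~2.3]{STW}}]
The configuration $\cC'$ is obtained from $\cC$ by reversing the co-orientation of $C$, keeping each negative strand $\{a=\theta_j\}$, and replacing each positive strand by $\{b=\theta_j\}$, co-oriented by $db$.
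\end{definition}

On its way down, a new positive strand winds once in the direction of $C$, crossing each negative strand once. In particular $[C_k']=-[C]$, and $[C_i']=[C_i]+n_i[C]$ for $i\neq k$.

\section{Microlocal sheaves}

\subsection{Local models}

Let $\sh_\cC(\cL)$ be the category of sheaves whose microsupport lies in the union of the zero section and the positive conormals of the curves. We say these sheaves are \emph{adapted} to $\cC$. They have the following standard description \cite[Sec.~3, Thm.~3.12]{STZ}, which the reader may take as the definition.

\begin{itemize}
\item Away from the curves, $F$ is locally constant.
\item Near a curve $\{f=0\}$ co-oriented by $df$, it is constant on $\{f\ge0\}$ and on $\{f<0\}$. It amounts to a generization map $F_+\to F_-$, whose cone is the \emph{microlocal stalk} $\mu F$.
\item Near a crossing it is constant on the four corresponding regions, and amounts to a \emph{cartesian} square of generization maps
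\[
\begin{CD}F_{++}@>>>F_{+-}\\@VVV@VVV\\F_{-+}@>>>F_{--}.\end{CD}
\]
\end{itemize}

A cartesian square identifies the cones of parallel arrows. The microlocal stalks therefore form a local system $\mu_{C_i}F$ on the domain of each immersed curve, functorially in $F$.

\begin{definition}\label{def:muloc}
Let $\cP_u$ be the rank one local system with monodromy $u$ on an oriented circle. An object of $\muloc(\bL,\lambda)$ is a sheaf $F\in\sh_\cC(\cL)$ together with, for each closed curve, a complex $V_i\in\Perf$ and an isomorphism $\mu_{C_i}F\cong V_i\otimes\cP_{\lambda_i}$. That is,
\[
\muloc(\bL,\lambda)=\sh_\cC(\cL)\times_{\prod\loc(C_i)}\textstyle\prod\Perf .
\]
\end{definition}

This is the gluing prescribed in \cite[Def.~3.11]{STW}, with $V_i$ the stalk on the $i$th disk. The full subcategory where all microlocal stalks vanish is $\loc(\cL)$.

\subsection{Reduction to the annulus}

Let $\cS$ be the category of sheaves on $S$ adapted to the co-oriented points $\theta_j$, and let $\mu_j:\cS\to\Perf$ be the microlocal stalks. Let $\cA$ and $\cA'$ be the categories which Definition \ref{def:muloc} assigns to $\cC\cap N$ and $\cC'\cap N$, with units $\lambda_k$ and $\lambda_k^{-1}$. As $C$ and $C'_k$ are oppositely oriented, in both cases the disk imposes monodromy $\lambda_k$ in the direction of increasing $\theta$.

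An object of either category has \emph{boundary data} $(B,U,\{\varphi_j\})$. Here $B,U\in\cS$ are its restrictions to a bottom circle $t<0$ and an upper circle $t>2$, and $\varphi_j:\mu_jU\to\mu_jB$ is the isomorphism given by transport down the $j$th strand.

\begin{lemma}\label{lem:glue}
Let $u\in\Bbbk^\times$. Suppose $\Phi:\cA\to\cA'$ is an equivalence whose only effect on boundary data, up to natural isomorphism, is to multiply $\varphi_j$ by $u$ for each positive strand. Then $\Phi$ extends by the identity to an equivalence $\muloc(\bL,\lambda)\to\muloc(\bL',\lambda')$, where $\lambda'_k=\lambda_k^{-1}$ and $\lambda_i'=u^{n_i}\lambda_i$ for $i\neq k$.
\end{lemma}

\begin{proof}
Let $\cB$ be the category of boundary data. Let $\cO_\lambda$ be the category of the following data: an adapted sheaf $G$ on the complement of $S\times[0,2]$ in $\cL$; isomorphisms $\varphi_j$ between its microlocal stalks at the two ends of each strand; and, for each closed $C_i\ne C$, a complex $V_i$ and an isomorphism of $V_i\otimes\cP_{\lambda_i}$ with the local system spliced from $\mu G$ and the $\varphi_j$. Sheaves and local systems glue over open covers, so
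\[
\muloc(\bL,\lambda)=\cA\times_\cB\cO_\lambda,\qquad \muloc(\bL',\lambda')=\cA'\times_\cB\cO_{\lambda'}.
\]
Multiplying the positive $\varphi_j$ by $u$ is an autoequivalence of $\cB$. Since $C_i$ runs down $n_i$ positive strands, it tensors the spliced local system on $C_i$ with $\cP_{u^{n_i}}$, and so lifts to an equivalence $\cO_\lambda\to\cO_{\lambda'}$. Take the fiber product of this lift with $\Phi$.
\end{proof}

Let $\cT$ be the category of sheaves adapted to $\cC'$ on the region $S\times(-\infty,2)$ below $C$, where the twisting takes place.

\begin{lemma}\label{lem:sweep}
Restriction to either of the circles $t=0$, $t=1$ is an equivalence $\cT\to\cS$.
\end{lemma}

\begin{proof}
Cut the region into horizontal bands. It suffices to show that restriction from each band to either boundary circle is an equivalence. A band without crossings is a product, so consider a thin band around the height of a crossing. Since $b-a$ increases with $t$, the region $++$ lies above the crossing and the region $--$ lies below it. The upper circle sees $F_{+-}\leftarrow F_{++}\to F_{-+}$, and the lower circle sees $F_{+-}\to F_{--}\leftarrow F_{-+}$. A square of complexes is cartesian if and only if it is cocartesian, so a cartesian square is equivalent data to either of these halves.
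\end{proof}

\section{The mutation functor}

\subsection{Sections over a moving interval}

For $B\in\cS$, write $B[\alpha,\beta]$ for the sections over $[\alpha,\beta]$ of the pullback of $B$ to $\R$. This is the limit of a zigzag of generization maps. At a negative point the map to the left is invertible, and at a positive point the map to the right is invertible. Hence
\begin{equation}\label{eq:ends}
\begin{aligned}
B[\alpha,\beta]\to B_\alpha&\ \text{ is an isomorphism if $(\alpha,\beta]$ contains no positive point,}\\
B[\alpha,\beta]\to B_\beta&\ \text{ is an isomorphism if $[\alpha,\beta)$ contains no negative point.}
\end{aligned}
\end{equation}

When $\alpha\le\beta$ are functions on a space $Y$, the same symbol denotes a sheaf on $Y$: pull $B$ back along $s$ to $\{(p,s)\in Y\times\R:\alpha(p)\le s\le\beta(p)\}$, and push forward to $Y$. By proper base change its stalks are $B[\alpha(p),\beta(p)]$. Shifting both endpoints by an integer changes nothing, so we may define
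\[
KB=B[a,b]\ \text{ on }S\times(-\infty,2),\qquad TB=B[\theta,\theta+1]\ \text{ on }S.
\]
Restriction to the endpoints gives maps $e_0:KB\to a^*B$ and $e_1:KB\to b^*B$. On the circle $t=0$ both are the identity of $B$. On the circle $t=1$ they are two maps $e_0,e_1:TB\to B$.

\begin{lemma}\label{lem:K}
The sheaf $KB$ lies in $\cT$; thus $K:\cS\to\cT$ is inverse to restriction to $t=0$. Let $\psi_j:\mu_jTB\to\mu_jB$ be the transport of $\mu(KB)$ down the $j$th strand. Then, naturally in $B$,
\[
\bigl(\mu_j(e_0),\,\mu_j(e_1)\bigr)=
\begin{cases}(\psi_j,\,0)&\text{if $j$ is negative,}\\(0,\,\psi_j)&\text{if $j$ is positive.}\end{cases}
\]
\end{lemma}

\begin{proof}
Work near a point where $[a,b]=[a_0,b_0]$. There $a^*B$ is adapted to $\cC'$ unless $a_0$ is a positive point, and $b^*B$ is adapted unless $b_0$ is a negative point.

Suppose $a_0=b_0$. By \eqref{eq:ends}, $KB\cong b^*B$ if this point is positive, and $KB\cong a^*B$ otherwise. In both cases $KB$ is adapted.

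Suppose $a_0<b_0$. Choose constants $a_0<c<c'<b_0$ with no marked points in $(a_0,c]$ or $[c',b_0)$. Mayer--Vietoris gives
\[
KB=B[a,c]\times_{B_c}B[c,c']\times_{B_{c'}}B[c',b],
\]
in which the three middle terms are constant sheaves. By \eqref{eq:ends}, $B[a,c]$ is $a^*B$ if $a_0$ is negative and is constant otherwise. Likewise $B[c',b]$ is $b^*B$ if $b_0$ is positive and is constant otherwise. Every term is adapted, so $KB$ is too. Lemma \ref{lem:sweep} now shows that $K$ is inverse to restriction.

Let $j$ be negative. Along the $j$th strand, $e_0:KB\to a^*B$ induces a map from $\mu(KB)$ to the constant local system $\mu_jB$. This map is the identity at $t=0$, so it is $\psi_j$ at $t=1$. Near $(\theta_j,1)$ the point $b_0=\theta_j+1$ is not positive, so $e_1$ factors through the constant sheaf $B[c',b]$, and $\mu_j(e_1)=0$. For positive $j$, exchange the roles of the two endpoints.
\end{proof}

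\subsection{Cutting the circle}

Write $\Gamma$ for global sections over $S$, and $V_S$ for the constant sheaf with stalk $V$. For $B\in\cS$ put $H=(\Gamma B)[1]\in\Perf$.

\begin{lemma}\label{lem:triangle}
There is an exact triangle, natural in $B$,
\begin{equation}\label{eq:triangle}
TB\xrightarrow{\ e_0-e_1\ }B\xrightarrow{\ \eta\ }H_S\xrightarrow{\ \epsilon\ }TB[1].
\end{equation}
For every $V\in\Perf$, composition with $\epsilon$ and with $\eta$ gives isomorphisms
\[
\Hom(V,H)\cong\Hom(V_S,TB[1]),\qquad \Hom(H,V)\cong\Hom(B,V_S).
\]
\end{lemma}

\begin{proof}
The quotient map $\rho:[0,1]\to S$ gives an exact sequence
\[
0\to\Bbbk_S\to\rho_*\Bbbk_{[0,1]}\to\Bbbk_{\{0\}}\to0,
\]
whose surjection is the value at $0$ minus the value at $1$. On the torus with coordinates $(\theta,s)$, tensor the pullback of this sequence along $s$ with the pullback of $B$ along $\theta+s$. Now push forward along $\theta$. The last two terms become $e_0-e_1:TB\to B$. The first becomes $(\Gamma B)_S$, as one sees in the coordinates $(\theta,\theta+s)$. Rotating gives \eqref{eq:triangle}.

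The map $(\Gamma B)_S\to TB$ is adjoint to the map $\Gamma B\to\Gamma TB$ given by pullback along $\theta+s:S\times[0,1]\to S$. This is a trivial interval bundle, so the pullback is invertible. The first isomorphism follows.

For the second, recall the triangle $V\to\Gamma(V_S)\xrightarrow{\int}V[-1]$ given by constant sections and integration. Poincar\'e duality on $S$ \cite[Chap.~3]{KS} says that $h\mapsto(\int\circ\,\Gamma h)[1]$ is an isomorphism $\Hom(B,V_S)\to\Hom(H,V)$. It is natural in $V$, so we need only check that $\int\circ\,\Gamma\eta$ is invertible. Consider the triangle
\[
\Gamma B\xrightarrow{\ \Gamma\eta\ }\Gamma(H_S)\xrightarrow{\ \Gamma\epsilon\ }\Gamma TB[1].
\]
We have just shown that the constant sections $H\to\Gamma(H_S)$ map isomorphically to the third term. So $\Gamma(H_S)=\Gamma B\oplus H$, and $\int$ is the projection which kills $H$. It is therefore invertible on $\Gamma B$.
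\end{proof}

\subsection{Construction of the equivalence}\label{sec:functor}

\begin{proof}[Proof of Theorem \ref{thm:main}(1)]
We construct $\Phi$ as in Lemma \ref{lem:glue} with $u=-\lambda_k$. Suppose first that $\lambda_k=1$.

A sheaf on $N$ adapted to $\cC$ is constant in $t$ for $t<2$ and for $t\ge2$, so it is given by a generization map $x:U\to B$ in $\cS$. The conditions at the crossings say that each $\mu_j(x)$ is invertible, that is, that $\Cone(x)$ is locally constant. This cone is the microlocal stalk along $C$, and the disk identifies it with a constant sheaf. So an object of $\cA$ is an exact triangle
\[
U\xrightarrow{\ x\ }B\longrightarrow V_S,\qquad\text{with }\ \varphi_j=\mu_j(x).
\]
A sheaf adapted to $\cC'$ is $KB$ below $C$, by Lemma \ref{lem:K}, and its generization map across $C$ points upward. So an object of $\cA'$ is a sheaf $B\in\cS$ and an exact triangle
\[
TB\xrightarrow{\ y\ }U\longrightarrow V'_S,\qquad\text{with }\ \varphi'_j=\psi_j\,\mu_j(y)^{-1}.
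\]

The first triangle is equivalent data to its arrow $B\to V_S$, and the second to its arrow $V'_S\to TB[1]$. Lemma \ref{lem:triangle} therefore gives
\[
\cA\cong\{(B,\ g:H\to V)\},\qquad \cA'\cong\{(B,\ f:V'\to H)\}.
\]
Both are the category of pairs consisting of $B\in\cS$ and an exact triangle $V'\xrightarrow{f}H\xrightarrow{g}V$ in $\Perf$. This is the equivalence $\Phi$.

It preserves $B$ by construction. To compare the other boundary data, form the natural diagram of cartesian squares
\[
\begin{CD}
TB@>y>>U@>x>>B\\
@VVV@VVV@VV{\eta}V\\
0@>>>V'_S@>f>>H_S\\
@.@VVV@VV{g}V\\
@.0@>>>V_S.
\end{CD}
\]
The two right squares compose to the triangle defining the object of $\cA$. The upper left square is a triangle with connecting map $\epsilon f$, so it is the one defining the object of $\cA'$. Hence the two objects have the same $U$. The two upper squares compose to \eqref{eq:triangle}, so
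\begin{equation}\label{eq:xy}
xy=e_0-e_1.
\end{equation}
Apply $\mu_j$ and use Lemma \ref{lem:K}. We find that $\varphi_j\,\mu_j(y)$ is $\psi_j$ for negative $j$ and $-\psi_j$ for positive $j$. Thus $\varphi_j'=\varphi_j$ and $\varphi_j'=-\varphi_j$ respectively, as required.

For general $\lambda_k$, let $\cP=a^*\cP_{\lambda_k}$ on $N$ and use $F\mapsto\Phi(F\otimes\cP^{-1})\otimes\cP$. The transport of $\cP$ is $1$ down a vertical strand and $\lambda_k$ down a twisted one. So $u=-1$ is replaced by $u=-\lambda_k$.
\end{proof}

\subsection{Action on local systems}

\begin{proof}[Proof of Theorem \ref{thm:main}(2)]
Again take $\lambda_k=1$ first. For a local system $\cE$, the map $x$ is invertible and $x^{-1}$ is upward transport. The sheaf $B$ is locally constant with monodromy $m=\cE_C$. Hence $e_0:KB\to a^*B$ is an isomorphism, and it extends by the identity to an identification of $\cE'$ with $\cE$ away from $C$. On $TB$ the two end values are related by $e_1=me_0$. By \eqref{eq:xy}, the upward generization map of $\cE'$ across $C$ is
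\[
y\,e_0^{-1}=x^{-1}(e_0-e_1)\,e_0^{-1}=x^{-1}(1-m).
\]
So $\cE'$ is locally constant exactly when $1-m$ is invertible, and this map is then its transport across $C$. For general $\lambda_k$, tensoring with $\cP^{-1}$ replaces $m$ by $\lambda_k^{-1}m$.
\end{proof}

\section{Cluster charts and signs}

The objects of $\muloc(\bL,\lambda)$, with coefficients in varying $\Bbbk$-algebras, form a moduli stack. It contains the stack $\Loc_n(\cL)$ of rank $n$ local systems. As in \cite[Sec.~3.3]{STW}, $\cM_n(\bL,\lambda)$ consists of the objects without negative self-extensions in the component of $\Loc_n(\cL)$.

The vectors $v_i$ of a seed are primitive, and mutate by
\[
v_k'=-v_k,\qquad v_i'=v_i+\max(\langle v_i,v_k\rangle,0)\,v_k\quad(i\neq k).
\]
A partial cluster $\mathcal X$-structure is a family of open torus charts, indexed by some of the sequences of seed mutations, in which consecutive charts are related by the corresponding cluster transformation.

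\begin{proof}[Proof of Corollary \ref{cor:cluster}]
The functor $\Mut_k$ is built from finite limits, so it commutes with extension of scalars and identifies the moduli stacks. The substack $\Loc_n(\cL)$ is open, because it is an open condition for a perfect complex to vanish, or to be a rank $n$ bundle in degree zero. Each sequence of mutations at simple closed curves thus gives an open chart, and Theorem \ref{thm:main}(2) gives the transition between consecutive charts, in every rank. For $n=1$ the charts are copies of the torus $\Spec\Bbbk[H_1(\cL;\Z)]$, up to scalar automorphisms, and the transitions are \eqref{eq:cluster}.

We check that at every stage each simple closed curve represents its seed vector. If $C_i'$ is simple and $i\neq k$, then $C_i$ is simple and its strands all have one sign, since strands of opposite signs cross after mutation. Hence $n_i=\max(\langle [C_i],[C]\rangle,0)$, and the claim follows by induction from $[C_i']=[C_i]+n_i[C]$. Finally, seed vectors remain nonzero, so consecutive tori meet in a dense open subset of each. All the charts therefore lie in $\cM_1(\bL,\lambda)$.
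\end{proof}

The last example shows that the change of signs in \eqref{eq:signs} is not an artifact of the construction.

\begin{example}\label{ex:sign}
Suppose $2\ne0$ in $\Bbbk$. On the torus $S\times S$, let $C$ be horizontal. Let $C_1$ and $C_2$ be the boundary circles of a closed vertical annulus $A=I\times S$, co-oriented into $A$, with $C_1$ positive and $C_2$ negative. We claim that, with all units equal to $1$, no equivalence $\muloc(\bL,1)\to\muloc(\bL',1)$ leaves sheaves unchanged outside an annulus around $C$.

If one did, composing with $\Mut_k^{-1}$ would give such an equivalence $\muloc(\bL,1)\to\muloc(\bL,\lambda)$ with $\lambda_1=-1$ and $\lambda_2=\lambda_k=1$. Consider the image of $\Bbbk_A$. It has $U\cong B\cong\Bbbk_I$. The cone of $x:U\to B$ is locally constant and vanishes outside $I$, so $x$ is invertible. The image is thus a rank one local system on $A$, extended by zero. Its microlocal monodromies along the oppositely oriented curves $C_1$ and $C_2$ are mutually inverse, contradicting $\lambda_1\lambda_2=-1$.
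\end{example}

\begin{thebibliography}{DKSS}

\bibitem[A]{A} T. Arai, \emph{Guillermou--Kashiwara--Schapira kernels of geodesic flows}, arXiv:2502.19978.

\bibitem[BGP]{BGP} I. N. Bernstein, I. M. Gelfand and V. A. Ponomarev, \emph{Coxeter functors and Gabriel's theorem}, Russian Math. Surveys 28 (1973).

\bibitem[BK]{BK} R. Bezrukavnikov and M. Kapranov, \emph{Microlocal sheaves and quiver varieties}, Ann. Fac. Sci. Toulouse Math. 25 (2016).

\bibitem[CW]{CW} R. Casals and D. Weng, \emph{Microlocal theory of Legendrian links and cluster algebras}, arXiv:2204.13244.

\bibitem[DKSS]{DKSS} T. Dyckerhoff, M. Kapranov, V. Schechtman and Y. Soibelman, \emph{Spherical adjunctions of stable $\infty$-categories and the relative S-construction}, arXiv:2106.02873.

\bibitem[GPS]{GPS} S. Ganatra, J. Pardon and V. Shende, \emph{Microlocal Morse theory of wrapped Fukaya categories}, Ann. of Math. 199 (2024).

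\bibitem[GKS]{GKS} S. Guillermou, M. Kashiwara and P. Schapira, \emph{Sheaf quantization of Hamiltonian isotopies and applications to nondisplaceability problems}, Duke Math. J. 161 (2012).

\bibitem[KS]{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds}, Grundlehren Math. Wiss. 292, Springer, 1990.

\bibitem[N]{N} D. Nadler, \emph{Wall-crossing for toric mutations}, arXiv:1806.01381.

\bibitem[PT]{PT} J. Pascaleff and D. Tonkonog, \emph{The wall-crossing formula and Lagrangian mutations}, arXiv:1711.03209.

\bibitem[Sei]{Sei} P. Seidel, \emph{A long exact sequence for symplectic Floer cohomology}, Topology 42 (2003).

\bibitem[STW]{STW} V. Shende, D. Treumann and H. Williams, \emph{On the combinatorics of exact Lagrangian surfaces}, arXiv:1603.07449.

\bibitem[STZ]{STZ} V. Shende, D. Treumann and E. Zaslow, \emph{Legendrian knots and constructible sheaves}, Invent. Math. 207 (2017); arXiv:1402.0490.

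\end{thebibliography}

\end{document}
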